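# Exact Asymptotics of the Synchronization Probability in Large Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For identical chaotic oscillators with arbitrary multi-state and inter-state linkages, we determine the probability that a large Erdős–Rényi network violates a master stability condition. The formula is explicit and its relative error tends to zero. It is uniform over all stability intervals containing the mean degree and all link probabilities bounded away from one, so it remains accurate when failure is exponentially rare. In particular, it gives the entire lower tail of the algebraic connectivity with its exact prefactor. For a fixed stability threshold, synchrony sets in at a link probability of order $\ln N/N$.

## I. Introduction

Whether coupled oscillators can sustain a common motion is a basic question in physics, biology and engineering [1]. Pecora and Carroll [2] separated the node dynamics from the network structure. For the usual couplings, synchrony is then linearly stable when all transverse Laplacian eigenvalues lie in an interval fixed by the dynamics [2,3]. In a random network, stability becomes a random event.

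Manaffam and Seyedi [4] derived a sufficient stability condition for general linkage matrices and estimated how often an Erdős–Rényi network satisfies it. They replaced each degree by its mean and treated the eigenvalues as independent samples from the semicircle law. This led to a threshold of order $1/N$ for the link probability $p$. At such $p$, however, a large network has isolated nodes [5,6].

The extreme Laplacian eigenvalues are now known to follow the extreme degrees. Kolokolnikov, Osting and von Brecht [7] found the leading order of the algebraic connectivity for $p$ of order $\ln N/N$. Rivier [8] proved Poisson statistics and localization at the spectral edge, and Ducatez and Rivier [9] treated the disconnected regime. Campbell, Luh and O'Rourke proved Gumbel fluctuations, first for Gaussian Laplacians [10] and recently for Erdős–Rényi networks with fixed $p$ [11]. These results describe typical networks. Rare spectral events have been studied on the logarithmic scale, for the Laplacian norm of dense graphs [12] and for the adjacency matrix of sparse graphs [13]. Neither kind of result gives a small failure probability to within a constant factor.

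In this paper, we obtain the failure probability to within a factor $1+o(1)$. One formula covers both ends of the stability interval, sparse and dense networks, and deviations of every size. Limit laws for one extreme eigenvalue in its typical range are not new where [8,11] apply. The new features are the vanishing relative error and the uniformity. Our expansion around a node of extreme degree follows an idea used by Alt, Ducatez and Knowles [14] for the adjacency matrix; see also [8].

We then evaluate the formula in three regimes. The proof is given in the appendices.

## II. System Model

Consider $N$ identical nodes obeying

$$\dot{\mathbf x}_i=\mathcal F(\mathbf x_i)-\sum_{j=1}^N l_{ij}\mathcal H(\mathbf x_j),\tag{1}$$

where $L=[l_{ij}]$ is the Laplacian of an undirected network. Its eigenvalues are $\mu_1\ge\dots\ge\mu_{N-1}\ge\mu_N=0$. Let $\mathbf F$ and $\mathbf H$ be the Jacobians of $\mathcal F$ and $\mathcal H$ along a chaotic synchronous trajectory. They are assumed bounded in time and are otherwise arbitrary. Linearizing (1) and diagonalizing $L$ gives the transverse modes [2]

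$$\dot{\mathbf z}=(\mathbf F-\mu\mathbf H)\mathbf z,\qquad \mu=\mu_1,\dots,\mu_{N-1}.\tag{2}$$

Each pair of nodes is linked independently with probability $p$. We write

$$q=1-p,\qquad n=N-1,\qquad \sigma^2=Npq,\qquad \pi_k=\binom nk p^kq^{n-k}.$$

Thus $\pi_k$ is the law of the degree $d_v$ of a node $v$. The standard normal distribution function is $\Phi$.

## III. Network Stability Condition

Let $\mathcal S$ be the set of $\mu\ge0$ for which (2) is uniformly exponentially stable. This set is open, and it excludes $0$ because the nodes are chaotic. Synchrony is linearly stable, in this sense, exactly when $\mu_1,\dots,\mu_{N-1}\in\mathcal S$.

The sufficient condition of [4] requires, for some $\epsilon>0$ and at all times,

$$\mathbf F+\mathbf F^T-\mu(\mathbf H+\mathbf H^T)+\epsilon\mathbf I\prec0.\tag{3}$$

Since (3) is affine in $\mu$, it defines an open interval inside $\mathcal S$. We therefore study

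$$P(\alpha,\beta)=\Pr\{\alpha<\mu_{N-1}\ \text{and}\ \mu_1<\beta\},\qquad 0\le\alpha<\beta\le\infty.\tag{4}$$

If $\mathcal S=(\alpha,\beta)$, this is the probability of linear stability itself. If $(\alpha,\beta)$ is the interval defined by (3), it is the probability estimated in [4]. The endpoints may depend on $N$, for instance through the coupling strength.

## IV. Probability of Stability for Erdős–Rényi Networks

For $0\le k\le n$, define

$$a_k=\frac{Nk}{n}-Np,\qquad b_k=\frac{\sqrt{Nk(n-k)}}{n}.\tag{5}$$

For a level $x\in[0,N]$ with $t=x-Np\ne0$, define

$$f_k=a_k+\frac{b_k^2}{t}+\Big(q-\frac kn\Big)\frac{b_k^2}{t^2}+\frac{2\sigma^2b_k^2}{t^3},\qquad s_k=\frac{\sigma b_k}{t^2},\tag{6}$$

and

$$\Lambda(x)=N\sum_{k=0}^n\pi_k\,\Phi\Big(\operatorname{sgn}(t)\,\frac{f_k-t}{s_k}\Big).\tag{7}$$

For $k=0$ and $k=n$, where $s_k=0$, the factor $\Phi$ is read as $1$ if $\operatorname{sgn}(t)(a_k-t)\ge0$ and as $0$ otherwise. For $x>N$ we set $\Lambda(x)=0$.

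**Theorem.** *Fix $p_0<1$. As $N\to\infty$,*

$$1-P(\alpha,\beta)=(1+o(1))\Big(1-e^{-\Lambda(\alpha)-\Lambda(\beta)}\Big),\tag{8}$$

*uniformly over $0<p\le p_0$ and $0\le\alpha<Np<\beta\le\infty$.*

The terms have a simple interpretation. A node of extreme degree $k$ carries an eigenvalue near $Np+a_k$, which the rest of the network pushes outward to about $Np+f_k$. The number of links leaving the node's neighborhood adds a Gaussian fluctuation of size $s_k$. Hence $\Lambda(x)$ counts the nodes expected to drive an eigenvalue past $x$.

When $\Lambda(\alpha)+\Lambda(\beta)$ is of order one, (8) gives the profile of the transition and shows that the two ends fail independently. When it tends to zero, at any rate, it is asymptotic to the failure probability. Taking $\beta=\infty$ gives $\Pr\{\mu_{N-1}\le\alpha\}$ for every $\alpha\in[0,Np)$.

If $\mathcal S$ has several components, applying (8) to the one containing $Np$ gives a lower bound on the probability of stability.

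## V. Examples

### A. Fixed stability threshold

Let $\alpha\ge0$ be fixed, $j=\lfloor\alpha\rfloor$, $p\le p_0$ and $Np\ge\frac12\ln N$. Then $t\sim-Np$, $s_k^2=O(k/(Np)^3)$, and

$$f_k-t=\frac{Nk}{n}-\alpha-\frac{b_k^2}{|t|}+O\Big(\frac{k}{(Np)^2}\Big).$$

For $k>j$ this is at least $ck$ for some $c>0$, so the factor $\Phi$ is at most $e^{-c'k(Np)^3}$. Since $\pi_k\le\pi_j(Np/q)^{k-j}$, these terms sum to $o(\pi_j)$. The terms with $k<j$ also sum to $o(\pi_j)$.

For $k=j\ge1$ we have $t-f_j\ge c/(Np)$, because $p\le p_0$, so the factor tends to one. For $k=j=0$ it equals one. Therefore

$$\Lambda(\alpha)\sim N\pi_{\lfloor\alpha\rfloor},\tag{9}$$

and $1-P(\alpha,\infty)\sim1-\exp(-N\pi_{\lfloor\alpha\rfloor})$. For $\alpha=0$ and fixed $p$, this is Gilbert's formula $Nq^{N-1}$ for the probability of disconnection [5]. Moreover,

$$Np=\ln N+j\ln\ln N+y\quad\Longrightarrow\quad P(\alpha,\infty)\to\exp(-e^{-y}/j!).\tag{10}$$

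This is the classical law for the minimum degree to exceed $j$ [6]. Since $P(\alpha,\infty)$ increases with $p$, it tends to zero at the threshold of order $1/N$ proposed in [4].

### B. Moderate deviations

Suppose that $Np\ge\ln N$ and that both endpoints are at distance $o(\sigma^2)$ from $Np$. Suppose also that $N\Pr\{d_v\le\alpha\}$ and $N\Pr\{d_v\ge\beta\}$ are bounded. The evaluation of (7) in Lemma 1 gives

$$1-P(\alpha,\beta)\sim1-\exp\Big(-eN\big[\Pr\{d_v\le\alpha\}+\Pr\{d_v\ge\beta\}\big]\Big).\tag{11}$$

A count of extreme degrees alone thus underestimates a small failure probability by the factor $e$. In the typical range, this factor is the shift of the Gumbel law found in [10,11].

### C. Dense networks

Fix $0<\gamma<p<1$, and let $\alpha=\gamma N$ and $k_*=\gamma N+\gamma q/(p-\gamma)$. For $k=\gamma N+O(1)$ we have $f_k-t=k-k_*+O(1/N)$ and $s_k=O(1/N)$. The remaining terms of (7) are controlled in the proof of Lemma 1. If the distance from $k_*$ to the integers is much larger than $1/N$, then

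$$\Pr\{\mu_{N-1}\le\gamma N\}\sim N\Pr\{d_v\le k_*\}.\tag{12}$$

Both sides are exponentially small in $N$. The offset $\gamma q/(p-\gamma)$ affects the prefactor but is invisible on the logarithmic scale.

## VI. Conclusion

We have determined the probability that a large Erdős–Rényi network violates a master stability condition, with a relative error that vanishes uniformly in the density and the stability interval. Failure is caused by single nodes, and its probability depends on their degrees and on the links leaving their neighborhoods. The result concerns linear stability and gives no rate of convergence. When $\Lambda(\alpha)+\Lambda(\beta)\to\infty$, it shows that $P(\alpha,\beta)\to0$ but not how fast.

## Appendix A: Setting and binomial estimates

It suffices to prove (8) along sequences of parameters, and we pass to subsequences freely. The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to constant factors.

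Let $\Pi$ project onto $\mathbf 1^\perp$ and put

$$X=L-\mathbb EL=L-Np\,\Pi=\Delta-W.$$

Here $\Delta=\operatorname{diag}(d_v-np)$ and $W$ is the centered adjacency matrix. Complementing the network exchanges $p$ with $q$ and $X$ with $-X$. The sum (7) is invariant under $(p,k,x)\to(q,n-k,N-x)$.

In Appendices A–C we therefore treat only the event $\mathcal E=\{\mu_1\ge Np+t\}$, for any $p\in(0,1)$. We assume

$$\sigma^2\ge c_0\ln N,\qquad 0<t\le\min(Nq,C_0\sigma^2),\qquad \Lambda:=\Lambda(Np+t)=O(1).\tag{A1}$$

Let $\kappa\le n$ be the least $k$ with $a_k\ge t$, so that $|\kappa-Np-t|\le1$. Put

$$\bar\pi_k=\sum_{j\ge k}\pi_j,\qquad \ell=\frac{\sigma^2}{t},\qquad e^\theta=\frac{\pi_{\kappa-1}}{\pi_\kappa}=\frac{\kappa q}{(N-\kappa)p}.$$

With $\psi(y)=(1+y)\ln(1+y)-y$, the binomial Chernoff exponent is

$$J(y)=np\,\psi\Big(\frac y{np}\Big)+nq\,\psi\Big(-\frac y{nq}\Big).$$

We use the standard bounds

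$$\frac{y^2}{2npq+2y/3}\le J(y)\le\frac{y^2}{npq}\quad(y\ge0),\qquad \pi_k\ge\frac{c\,e^{-J(k-np)}}{\sqrt{1+k(n-k)/n}}.\tag{A2}$$

Since $f_k\ge a_k$, we have $\Lambda\ge N\bar\pi_\kappa/2$, so $N\bar\pi_\kappa=O(1)$. If $t\le c\sigma\sqrt{\ln N}$ with $c$ small, summing (A2) over $\lceil\sigma\rceil$ consecutive degrees would give $\bar\pi_\kappa\ge N^{-1/2}$. Hence

$$t\ge c\sigma\sqrt{\ln N},\qquad 1/C_0\le\ell=o(t).\tag{A3}$$

The ratio $\pi_{k-1}/\pi_k$ increases with $k$. Thus $\pi_{\kappa-j}\le e^{j\theta}\pi_\kappa$ for integers $j$ of either sign. Also,

$$\frac1{1-e^{-\theta}}=q+\frac{\sigma^2}{\kappa-Np}\asymp\ell .$$

There are two regimes.

*Smooth regime: $\ell\to\infty$.* For $k=\kappa+O(\ell)$, the same identity gives $\ln(\pi_{k-1}/\pi_k)\sim1/\ell$. Therefore, for such $k$,

$$\bar\pi_k\sim\ell\,\pi_\kappa\,e^{(\kappa-k)/\ell},\qquad b_k\sim\sigma.\tag{A4}$$

*Lattice regime: $\ell=O(1)$.* Here $t\asymp\sigma^2$, $\theta\ge c$ and $\bar\pi_\kappa\asymp\pi_\kappa$. For $\kappa-O(1)\le k<\kappa$,

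$$b_k^2\asymp p(N-\kappa)\asymp\sigma^2e^{-\theta}.\tag{A5}$$

Since $b_k^2\ge1/2$ for $0<k<n$, it follows that $e^\theta=O(\sigma^2)$.

Put $J_*=J(\kappa-np)$. In both regimes $\bar\pi_\kappa\asymp\ell\pi_\kappa$, so (A2) gives

$$J_*\asymp\frac{t^2}{\sigma^2},\qquad \Lambda\ge\frac{cNe^{-J_*}}{\sqrt{J_*}},\qquad J_*\ge(1-o(1))\ln N.\tag{A6}$$

We call the level *far* if $J_*>2\ln N$ and *near* otherwise. Set $\eta=0$ for a far level and $\eta=tN^{-1/10}$ for a near level. At a near level $t\asymp\sigma\sqrt{\ln N}$, so $\eta=o(\ell)$.

Fix $\delta>0$ so small that $\psi((1-2\delta)y)\ge0.99\,\psi(y)$ for all $y\ge-1$. This is possible by compactness, because $\psi(y)\sim y^2/2$ at zero and $\psi(y)\sim y\ln y$ at infinity.

We also use a bound of Bandeira and van Handel [15, Corollary 3.12 and Remark 3.13]. For a symmetric $N\times N$ matrix $W$ with independent centered entries bounded by one, whose variances sum to at most $\sigma^2$ in each row,

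$$\Pr\{\|W\|\ge C\sigma+y\}\le Ne^{-cy^2},\qquad y\ge0.\tag{A7}$$

Under (A1) this gives $\mathbb E\|W\|^{2j}=O(\sigma^{2j})$ for fixed $j$. The same moment bound holds for $d_v-np$. The triangle inequality for Schatten norms then gives

$$\mathbb E\operatorname{tr}X^{2j}=O(N\sigma^{2j}).\tag{A8}$$

## Appendix B: Contribution of one node

Let $v$ have degree $k$ with $0<k<n$. Let $S$ be its set of neighbors, and $R$ the set of the other $r=n-k$ nodes. Given $S$, the number $m_v$ of links between $S$ and $R$ is $\mathrm{Bin}(kr,p)$. Put $Z_v=(m_v-krp)/\sqrt{krpq}$ and define the unit vectors

$$h_v=\sqrt{N/n}\;\Pi\mathbf 1_v,\qquad g=\sqrt{\frac n{kr}}\Big(\mathbf 1_S-\frac kn\mathbf 1_{S\cup R}\Big).$$

From $L\mathbf 1_v=k\mathbf 1_v-\mathbf 1_S$ we obtain

$$Xh_v=a_kh_v-b_kg.\tag{B1}$$

Let $Y$ be the compression of $X$ to the vectors in $\mathbf 1^\perp$ that vanish at $v$. Then $Y=X'+V$, where $X'$ is the centered Laplacian of the network with $v$ deleted, and $V$ is the compression of $\operatorname{diag}(\mathbf 1_S)-p\mathbf I$. We have $\|V\|\le1$ and $Vg=(q-k/n)g$. Also $g^TX'g=n(m_v-krp)/(kr)$. Hence

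$$b_k^2\,g^TYg=\sigma b_kZ_v+(q-k/n)b_k^2.$$

Define

$$\Gamma_v^-=a_k+\frac{b_k^2}t\sum_{j=0}^3g^T(Y/t)^jg,\qquad \Gamma_v^+=\Gamma_v^-+\frac{2b_k^2}{\delta t}\,g^T(Y/t)^4g.$$

For $k\in\{0,n\}$, set $\Gamma_v^\pm=a_k$. Comparison with (6) gives

$$|\Gamma_v^\pm-f_k-s_kZ_v|\le D_v:=\frac{\sigma^2b_k^2}{t^3}Q_v,\tag{B2}$$

where

$$Q_v=\Big|\frac{\|Yg\|^2}{\sigma^2}-2\Big|+\frac{\|Yg\|\,\|Y^2g\|}{\sigma^2t}+\frac{2\|Y^2g\|^2}{\delta\sigma^2t^2}.$$

Condition on $d_v=k$. Then $g$ is independent of $X'$. By permutation symmetry, $\mathbb E\,gg^T$ is a projector divided by $n-1$. Jensen's inequality and (A8) yield

$$\mathbb E\|X'^ig\|^{2j}\le\mathbb E\,g^TX'^{2ij}g=O(\sigma^{2ij}).$$

Moreover, $\|Yg-X'g\|\le1$ and $\|Y^2g\|\le\|X'^2g\|+2\|X'g\|+1$. Thus *every fixed conditional moment of $Q_v$ is bounded, uniformly in $k$.*

If $k,r\to\infty$, more is true. Writing $d_R(u)$ for the number of neighbors of $u$ in $R$, and similarly for $S$, we have

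$$\|X'g\|^2=\frac n{kr}\Big[\sum_{u\in S}(d_R(u)-rp)^2+\sum_{w\in R}(d_S(w)-kp)^2\Big].$$

Each sum has independent terms and mean $krpq$. Its variance divided by its squared mean is at most $3/\min(k,r)+1/(krpq)$, which tends to zero. Since $\sigma/t\to0$, we conclude that *$Q_v\to0$ in probability.*

Let $\mathcal K=\{k:\kappa-C_1\ell\le k<\kappa\}$, with $C_1$ a sufficiently large constant. Define the events

$$\mathcal B_v=\{d_v\ge\kappa\}\cup\{d_v=k\in\mathcal K,\ f_k+s_kZ_v\ge t\},$$

$$\mathcal A_v=\{d_v=k\in\mathcal K,\ |f_k+s_kZ_v-t|\le D_v+\eta\}.$$

**Lemma 1.** *We have $\Pr(\mathcal B_v)\sim\Lambda/N$ and $\Pr(\mathcal A_v)=o(\Lambda/N)$. In the smooth regime, $\Lambda\sim eN\bar\pi_\kappa$, and $\mathcal B_v$ differs from $\{d_v\ge\kappa-\ell\}$ by an event of probability $o(\Lambda/N)$.*

*Proof.* We first treat the terms of (7) outside $\mathcal K$. For $\kappa\le k<n$,

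$$\frac{f_k-t}{s_k}\ge\frac{b_kt}{2\sigma}\to\infty.$$

So the degrees $k\ge\kappa$ contribute $(1+o(1))N\bar\pi_\kappa$.

For $k=\kappa-j$ with $j>C_1\ell$, we have $b_k^2\le C(\sigma^2+j)$. Hence

$$t-f_k\ge j-1-C\ell-Cj/t\ge j/4,\qquad s_k^2\le Cj/t.$$

The term is therefore at most $N\pi_\kappa e^{j\theta-cjt}$. Since $\theta=O(\ln\sigma)=o(t)$, these terms sum to $o(N\pi_\kappa)$. It remains to treat $k\in\mathcal K$.

*Smooth regime.* Uniformly on $\mathcal K$,

$$f_k-t=k-\kappa+\ell+o(\ell),\qquad s_k=o(\ell),\qquad D_v=o(\ell)Q_v,\qquad \pi_k=O(\pi_\kappa).$$

Fix $\epsilon>0$ and suppose $|k-\kappa+\ell|\ge\epsilon\ell$. Both the Gaussian factor and $\Pr(\mathcal B_v\mid d_v=k)$ then equal the indicator of $k\ge\kappa-\ell$, up to $o(1)$. Also $\Pr(\mathcal A_v\mid d_v=k)=o(1)$. The excluded degrees have total probability $O(\epsilon\ell\pi_\kappa)$. Letting $\epsilon\to0$ and using (A4) proves all the claims. This evaluation of $\Lambda$ used the last condition of (A1) only through $N\bar\pi_\kappa=O(1)$, as needed for (11).

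*Lattice regime.* Now $|\mathcal K|=O(1)$ and $\pi_k\le e^{C\theta}\pi_\kappa$ on $\mathcal K$. By (A5), $D_v/s_k\le Ce^{-\theta/2}Q_v$. At a near level $\sigma^2=O(\ln N)$, so $\eta/s_k\le N^{-1/10+o(1)}$.

We claim that there is a sequence $\epsilon_N$ with $\epsilon_N\sqrt\theta\to0$ such that, for every fixed $K$,

$$\Pr\{(D_v+\eta)/s_k>\epsilon_N\mid d_v=k\}=o(e^{-K\theta}).\tag{B3}$$

If $\theta\to\infty$, take $\epsilon_N=e^{-\theta/4}$ and use the moment bounds on $Q_v$. If $\theta$ is bounded, (A5) forces $k,r\to\infty$, and we use $Q_v\to0$.

A binomial variable with standard deviation $w\to\infty$ has standardized upper tail $(1+o(1))\Phi(-z)$, uniformly for $z\le o(w^{1/3})$ [6, Chapter 1]. Here $w\ge c\sigma$, so this covers $z\le\sigma^{1/4}$. Beyond that point both tails are $o(e^{-K\theta})$, because $e^\theta=O(\sigma^2)$.

Shifting $z$ by $\epsilon_N$ changes $\Phi(-z)$ by a factor $1+o(1)$ unless $z/\sqrt\theta\to\infty$. In that case both values are $o(e^{-K\theta})$. Consequently, uniformly in $z\in\mathbb R$ and $|\epsilon|\le2\epsilon_N$,

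$$\Pr\{Z_v\ge z+\epsilon\mid d_v=k\}=(1+o(1))\Phi(-z)+o(e^{-K\theta}).$$

Take $z=(t-f_k)/s_k$ and $K$ large. Multiply by $\pi_k$ and sum over $\mathcal K$. The choice $\epsilon=0$ gives the estimate for $\mathcal B_v$. The choices $\epsilon=\pm2\epsilon_N$, together with (B3), give the estimate for $\mathcal A_v$. ∎

## Appendix C: Reduction to single nodes

**Lemma 2.** *The events $\mathcal E$ and $\bigcup_v\mathcal B_v$ differ by an event of probability $o(\Lambda)$.*

*Proof.* Let $U=\{v:d_v\ge np+(1-\delta)t\}$. We first show that the following hold outside an event of probability $o(\Lambda)$.

1. $\|W\|\le\delta t/2$ and $\|X\|\le Ct$.
2. At a far level, $|U|\le1$.
3. At a near level, $|U|\le N^{1/10}$, and $|(X^j)_{uv}|\le t^jN^{-1/4}$ for distinct $u,v\in U$ and $1\le j\le6$.

By (A7), Bernstein's inequality for the degrees, and $J_*\asymp t^2/\sigma^2$, property 1 fails with probability $O(Ne^{-2J_*})$ when $C$ is large. This is $o(\Lambda)$ by (A6).

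Next fix $u\ne v$. Omitting the pair $uv$, their degrees are independent $\mathrm{Bin}(n-1,p)$ variables. If $u,v\in U$, both are at least $(n-1)p+y$, where

$$y=(1-\delta)t-1\ge(1-2\delta)(\kappa-np).$$

Let $\widetilde\Pr$ be the law under which these $2(n-1)$ pairs are linked with probability $p+y/(n-1)$, all other pairs being unchanged. The Chernoff exponent at $y$ for $n-1$ trials is at least $J(y)$, by convexity of $\psi$. The choice of $\delta$ gives $J(y)\ge0.99J_*$. Bounding the likelihood ratio, we find for any event $\mathcal G$ that

$$\Pr(\{u,v\in U\}\cap\mathcal G)\le e^{-1.98J_*}\,\widetilde\Pr(\mathcal G).\tag{C1}$$

By (A6) and $\Lambda=O(1)$,

$$N^2e^{-1.98J_*}=\begin{cases}o(\Lambda)&\text{at a far level},\\ O(N^{1/20}\Lambda)&\text{at a near level}.\end{cases}\tag{C2}$$

Markov's inequality for $|U|(|U|-1)$ now gives both bounds on $|U|$.

For the matrix entries, write $X=\sum_e(\xi_e-p)L_e$. Here $\xi_e$ indicates the link $e$, and $L_e$ is the Laplacian of that link alone. For every integer $i\ge1$,

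$$|\widetilde{\mathbb E}(\xi_e-p)^i|\le Ct^i/N.$$

Expand the square of $(X^j)_{uv}$ over two sequences of $j$ links. The coefficient of a term is bounded, and it vanishes unless the links form a connected graph containing $u$ and $v$. If that graph has $s$ further nodes, it has at least $s+1$ distinct links. There are $O(N^s)$ such terms, each with expectation $O(t^{2j}N^{-s-1})$. Therefore

$$\widetilde{\mathbb E}\big[((X^j)_{uv})^2\big]=O(t^{2j}/N).$$

Chebyshev's inequality, (C1) and (C2) show that the entry bounds fail with probability $O(N^{1/20-1/2}\Lambda)$. This establishes properties 1–3.

By Lemma 1, we may also assume that no $\mathcal A_v$ occurs. The rest of the argument is deterministic. It uses

$$\frac1{1-y}=1+y+y^2+y^3+\frac{y^4}{1-y}.\tag{C3}$$

*Suppose that some $\mathcal B_v$ occurs.* If $d_v\ge\kappa$, then $h_v^TXh_v\ge t$, so $\mathcal E$ occurs. Otherwise $\Gamma_v^-\ge t$, by (B2) and the absence of $\mathcal A_v$. If $\mathcal E$ failed, $t\mathbf I-X$ would be positive definite. Its Schur complement, (B1) and (C3) would then give

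$$t>a_k+b_k^2\,g^T(t\mathbf I-Y)^{-1}g\ge\Gamma_v^-,$$

a contradiction.

*Suppose that $\mathcal E$ occurs.* Let $T=X/t$, and let $\Pi_U$ project onto the vectors in $\mathbf 1^\perp$ that vanish on $U$. Since $X=\Delta-W$, property 1 gives

$$\Pi_UT\Pi_U\preceq(1-\delta/2)\Pi_U.$$

In particular, $U$ is nonempty. Let $E$ be the matrix with columns $h_v$ for $v\in U$, and put $O=E(E^TE)^{-1/2}$. Then $\Pi_U=\Pi-OO^T$. The Schur complement and (C3) show that the matrix

$$M=O^TTO+\sum_{j=0}^3O^TT(\Pi_UT)^{j+1}O+\frac2\delta\,O^TT(\Pi_UT)^5O$$

has an eigenvalue at least $1$.

Substituting $\Pi_UT=T-OO^TT$ expresses $M$ as a fixed noncommutative polynomial in the matrices $O^TT^iO$, $1\le i\le6$. Evaluated at the scalars $h_v^TT^ih_v$, the same polynomial equals $\Gamma_v^+/t$. At a far level, $M$ is exactly this scalar.

At a near level, we use $h_u^Th_v=-1/n$ and $h_u^TT^ih_v=(N/n)(T^i)_{uv}$ for $u\ne v$. Properties 1 and 3 give, in operator norm,

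$$O^TT^iO=\operatorname{diag}(h_v^TT^ih_v)+O(N^{-3/20}),$$

and hence $M=\operatorname{diag}(\Gamma_v^+/t)+O(N^{-3/20})$.

In either case, some $v\in U$ has $\Gamma_v^+\ge t-\eta$. If its degree $k$ is at least $\kappa$, then $\mathcal B_v$ occurs. Otherwise $\|Y\|\le Ct$ gives

$$\Gamma_v^+\le a_k+Cb_k^2/t\le a_k+C\ell,$$

so $k\in\mathcal K$ once $C_1$ is large. Then (B2) and the absence of $\mathcal A_v$ imply $\mathcal B_v$. ∎

## Appendix D: Proof of the theorem

We return to the original network, with $p\le p_0$. Write

$$\mathcal E_-=\{\mu_{N-1}\le\alpha\},\qquad \mathcal E_+=\{\mu_1\ge\beta\},\qquad \Lambda_-=\Lambda(\alpha),\qquad \Lambda_+=\Lambda(\beta).$$

Let $\mathcal B_v^\pm$ be the corresponding events of Appendix B, with $\mathcal B_v^-$ defined through the complement. Both are functions of $(d_v,m_v)$, and they are disjoint.

**Step 1: disconnected networks.** We always have $\Lambda_-\ge Nq^n$. If $Nq^n\to\infty$, an isolated node exists with probability tending to one [6], and both sides of (8) tend to one. We may therefore assume $Nq^n=O(1)$. This forces $Np\ge\frac12\ln N$, and hence $\sigma^2\ge c_0\ln N$.

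**Step 2: large $\beta$.** If $\beta>N$, then $\mathcal E_+$ is empty and $\Lambda_+=0$. Suppose $100Np\le\beta\le N$. Since $\mu_1\le2\max_vd_v$,

$$\Pr(\mathcal E_+)\le N\Pr\{d_v\ge50Np\}\le Ne^{-100Np}.$$

For $k\le50Np$ we have $t-f_k\ge t/3$ and $s_k\le1$, so also $\Lambda_+\le2Ne^{-100Np}$. Both quantities are $o(\min(1,Nq^n))$, so they do not affect (8).

Every remaining level satisfies $|t|\le C_0\sigma^2$. Thus (A1) holds for it whenever its $\Lambda$ is bounded.

**Step 3: far levels.** By (A3), $\mathcal B_v$ implies $v\in U$. At a far level this gives $\Lambda\le(1+o(1))Ne^{-0.99J_*}\to0$. By (C1) and (C2), the pairwise intersections of the $\mathcal B_v$ have total probability $o(\Lambda)$. Lemmas 1 and 2 and Bonferroni's inequalities give $\Pr(\mathcal E)\sim\Lambda$.

**Step 4: near levels.** Consider one near level, or two simultaneously. We show that, for a fixed number $j$ of distinct nodes and any choice of the available signs $\varepsilon_i$,

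$$\Pr\Big(\bigcap_{i=1}^j\mathcal B^{\varepsilon_i}_{v_i}\Big)\sim\prod_{i=1}^j\frac{\Lambda_{\varepsilon_i}}N.\tag{D1}$$

At a near level $\ell\asymp\sigma/\sqrt{\ln N}$, so two near levels lie in the same regime.

In the smooth regime, Lemma 1 lets us replace each $\mathcal B_v^\pm$ by a degree tail event. This changes the probability of their union by $o(\Lambda_\pm)$. We prove (D1) for these replacements. The numbers of links from $v_1,\dots,v_j$ to the other nodes are independent $\mathrm{Bin}(N-j,p)$ variables, and they differ from the degrees by at most $j$. By (A4), bounded shifts change the tail probabilities by a factor $1+o(1)$. This gives (D1).

In the lattice regime, $Np\asymp\ln N$. Degrees above $\ln^2N$ have probability smaller than any power of $N$. They may be ignored, because $\Lambda_\pm\ge N^{-2}$ by (A6). Put $\rho=N^{-1+o(1)}$. For $k\le\ln^2N$ and $0\le i\le\min(j,k)$,

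$$\Pr\{\mathrm{Bin}(N-j,p)=k-i\}=(1+O(\rho))\,\pi_k\,\frac{k!}{(k-i)!\,(np)^i}.$$

Sum over the possible links among $v_1,\dots,v_j$. Degrees $k_1,\dots,k_j$ then have joint probability $(1+O(\rho))\prod_i\pi_{k_i}$. Given these degrees, the nodes are mutually unlinked with probability $1-O(\rho)$. Their neighbor sets are then independent and uniform, hence disjoint with probability $1-O(\rho)$.

From the pairs counted by $m_{v_i}$, discard those meeting another selected node or its neighbor set. There are $N^{o(1)}$ of them, and all are unlinked with probability $1-O(\rho)$. The remaining sets of pairs are disjoint and unexposed. So, given the degrees, $(m_{v_i})_i$ is within total variation distance $O(\rho)$ of independent $\mathrm{Bin}(k_i(n-k_i),p)$ variables.

Finally, the degrees allowed by $\mathcal B_v^\pm$ have total probability $O(e^{C\theta}\bar\pi_\kappa)=N^{o(1)}\Lambda_\pm/N$. The total error is therefore negligible, which proves (D1).

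By (D1), the number of events $\mathcal B_v^\pm$ that occur has the factorial moments of a Poisson variable, up to factors $1+o(1)$. We apply the method of moments if its mean has a positive limit, and Bonferroni's inequalities if its mean tends to zero. With Lemma 2 and Step 3, this proves

$$\Pr(\mathcal E_\pm)\sim1-e^{-\Lambda_\pm}\tag{D2}$$

for each level satisfying (A1). If both $\Lambda_\pm$ have finite positive limits, both levels are near, and the joint version proves (8).

**Step 5: one mean tends to zero.** Adding a link adds a positive semidefinite matrix to $L$. Hence $\mathcal E_+$ is an increasing event and $\mathcal E_-$ is a decreasing one. Harris's inequality [16] gives

$$\Pr(\mathcal E_+\cap\mathcal E_-)\le\Pr(\mathcal E_+)\Pr(\mathcal E_-).$$

If one of $\Lambda_\pm$ tends to zero and the other is bounded, the intersection is negligible relative to the union. Then (D2) implies (8).

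**Step 6: one mean diverges.** The function $\Lambda$ is continuous on $[0,Np)$ and on $(Np,N]$. By (9), which is a direct evaluation of (7), $\Lambda(0)\sim Nq^n=O(1)$.

Also $\Lambda(\min(N,100Np))\to0$. For $p\le1/100$ this is Step 2. For $p>1/100$, applying (9) to the complement gives $\Lambda(N)\sim Np^n$.

Suppose $\Lambda_-\to\infty$ or $\Lambda_+\to\infty$. For any large fixed $K$, we can move that endpoint outward until its $\Lambda$ equals $K$. This only decreases the failure probability, so (D2) gives

$$\liminf\,(1-P(\alpha,\beta))\ge1-e^{-K}.$$

Letting $K\to\infty$ proves (8) in this last case. ∎
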